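\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Shulga's theorem on a sum of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(k)$ be the set of numbers in $[0,1]$ with no partial quotient smaller than $k$. Cusick conjectured in 1971 that $S(k)+S(k)$ is a null set when $k\geq3$. Shulga refuted this by proving that
$$
S(k)+S(k)\supseteq\left[0,\frac1{k-1}\right]\quad\text{for all }k\geq2 .
$$
We give a self-contained proof of this inclusion in about one page. It rests on the fact that the equations $Ayz+By+Cz=1$ with $A\geq0$ and $B\geq C\geq1$ keep their form when a suitable partial quotient is removed from each of $y$ and $z$, and that $B-C$ never decreases in the process. A few more lines give Shulga's two theorems on $S(m)+S(n)$ and the theorem of Gayfulin and Nesharim on sums of numbers with diverging partial quotients.
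\end{abstract}

\maketitle

\section{Introduction and main results}

The study of sums of continued fractions with restricted partial quotients goes back to Hall \cite{Hall}, who showed in 1947 that two continued fractions with partial quotients at most $4$ suffice to represent any real number modulo $1$. Cusick \cite{Cusick} took up the opposite restriction. Write $a_n(x)$ for the $n$th partial quotient of $x$, and put
$$
S(k):=\{x\in[0,1]: a_n(x)\geq k \text{ whenever } a_n(x)\text{ is defined}\}.
$$
Thus $S(k)$ contains $0$, as well as the rationals whose finite expansions obey the restriction. Cusick proved that $S(2)+S(2)=[0,1]$, and Cusick and Lee \cite{CusickLee} proved that $k$ copies of $S(k)$ add up to $[0,1]$. For two copies, the following was proposed in \cite{Cusick}.

\begin{conjecture}\label{conj}
If $k\geq3$, then $S(k)+S(k)$ has Lebesgue measure zero.
\end{conjecture}

The thickness criterion of Astels \cite{Astels} produces no interval in these sums. Nevertheless, Shulga showed in 2024 that Conjecture \ref{conj} fails for every $k$.

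\begin{theorem}[{Shulga \cite[Theorem 1.2]{Shulga}}]\label{thm:main}
For every integer $k\geq2$,
$$
S(k)+S(k)\supseteq\left[0,\frac1{k-1}\right].
$$
In particular, $S(k)+S(k)$ has Lebesgue measure at least $1/(k-1)$.
\end{theorem}

Shulga decomposes $x$ as $[c_1,c_2,\ldots]+[b_1,b_2,\ldots]$ by an algorithm which chooses $c_1,b_1,c_2,b_2,\ldots$ in turn. The work lies in showing that each choice is compatible with the earlier ones and that the partial quotients stay large. In \cite{Shulga} this is done through a chain of inequalities between the denominators of the convergents, together with an estimate for ratios of continuants. Gayfulin and Nesharim \cite{GN} gave a second proof that the algorithm is well defined, by determining when certain translated cylinders intersect. They also proved that the partial quotients tend to infinity.

The purpose of this note is to prove Theorem \ref{thm:main} more simply. We use the same partial quotients as Shulga, but we follow only the equation that the two remaining tails have to satisfy. This equation has three coefficients, and one polynomial identity tells us how they change. No cylinders or continuants have to be compared, the parity of the index plays no role, and all $k\geq2$ are treated at once. The whole proof consists of Lemma \ref{lem:step} and the first argument of Section \ref{sec:proofs}.

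The same lemma gives a more precise statement.

\begin{theorem}\label{thm:growth}
Every $x\in(0,1]$ can be written as $[c_1,c_2,\ldots]+[b_1,b_2,\ldots]$, with two expansions of the same finite or infinite length, in such a way that $c_1=\lfloor1/x\rfloor+1$, $b_1\geq c_1(c_1-1)$, and
$$
b_n>c_n\geq(c_1-1)^2+n-1\quad\text{for } n\geq2 .
$$
\end{theorem}

This contains the bound $c_n\geq(c_1-1)^2$ from \cite{Shulga}, and the bounds $b_n>c_n\geq n$ from \cite[Theorems 4 and 6]{GN}, where the letters $b$ and $c$ are interchanged. In particular, it implies the main theorem of \cite{GN}: every real number is a sum of two numbers, each of which is rational or has partial quotients tending to infinity.

We also recover the results of \cite[Theorems 1.5 and 1.6]{Shulga} on two different sets. The first was proved there for $m<n\leq(m-1)^2$.

\begin{corollary}\label{cor:mixed}
Let $m,n$ be integers.
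\begin{enumerate}
\item[(a)] If $3\leq m\leq n\leq(m-1)^2+2$, then $S(m)+S(n)\supseteq\left[0,\frac1{m-1}\right]$.
\item[(b)] If $m\geq2$, then $S(m)+S(m^2)=\left[0,\frac{m+1}{m^2}\right]$.
\end{enumerate}
\end{corollary}

Several ingredients of our argument have appeared before. The choice of partial quotients and the inequalities $b_n\geq c_n$ and $b_1\geq c_1(c_1-1)$ are Shulga's. Updating the coefficients of a bilinear expression as partial quotients are removed is the basis of Gosper's continued fraction arithmetic \cite[Item 101B]{HAKMEM}. Looking for a family of relative positions of two Cantor sets to which renormalisation returns is a standard method, see Moreira and Yoccoz \cite{MY}. The closest instance known to us is due to Y.~W.~Lee \cite[Section 6]{Lee}. He treats sums of L\"uroth sets, where the maps are affine, by normalising the target to $1$ and finding two regions of weights which the greedy steps map into each other. Our contribution is the invariant region for continued fractions, together with the monotone quantity $B-C$.

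Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:construction} contains the construction and the lemma. The three results above are proved in Section \ref{sec:proofs}. Section \ref{sec:remarks} gives an example, a comparison with Shulga's formulas, and a question.

\section{Preliminaries}\label{sec:prelim}

We write
$$
[a_1,a_2,\ldots,a_n]=\cfrac1{a_1+\cfrac1{a_2+\cdots+\cfrac1{a_n}}}\,,
$$
and we allow the last entry to be a positive real number. A finite or infinite continued fraction whose entries are integers greater than $1$ is the regular expansion of its value.

The only other fact we need is the convergence of continued fractions (see \cite{Khinchin}), in the following form. If $a_1,a_2,\ldots$ are positive integers and $t_n\in[0,1]$, then
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}[a_1,\ldots,a_{n-1},a_n+t_n]=[a_1,a_2,\ldots].
\end{equation}
Indeed, the $n$th term lies between $[a_1,\ldots,a_n]$ and $[a_1,\ldots,a_n+1]$, and these points bound nested intervals which shrink to $[a_1,a_2,\ldots]$.

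\section{The main construction}\label{sec:construction}

Call a triple of real numbers $(A,B,C)$ \emph{admissible} if
$$
A\geq0\quad\text{and}\quad B\geq C\geq1 .
$$
By a \emph{solution} of the triple we mean a pair of real numbers $y,z\geq0$ such that
$$
Ayz+By+Cz=1 .
$$
Given an admissible triple, define integers $c,b$ and remainders $d,e$ by
\begin{equation}\label{eq:digits}
c=\lfloor B\rfloor+1,\qquad d=c-B,\qquad b=\left\lfloor\frac{A+cC}{d}\right\rfloor,\qquad e=A+cC-bd ,
\end{equation}
so that $0\leq e<d\leq1$. If $e>0$, define the next triple by
\begin{equation}\label{eq:next}
(A',B',C')=\left(\frac1e,\ \frac{b-C}{e},\ \frac de\right).
\end{equation}

\begin{lemma}\label{lem:step}
Let $(A,B,C)$ be admissible.
\begin{enumerate}
\item[(i)] We have $b\geq\lfloor A\rfloor+c\lfloor C\rfloor\geq c\geq2$.
\item[(ii)] If $e>0$, then $(A',B',C')$ is admissible, $A'>1$, and
$$
B'-C'=\frac{(B-C)+(b-c)}{e}\geq(B-C)+(b-c).
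$$
\item[(iii)] If $e>0$ and $(y,z)$ is a solution of $(A',B',C')$, then $\bigl(\frac1{c+y},\frac1{b+z}\bigr)$ is a solution of $(A,B,C)$. If $e=0$, then $\bigl(\frac1c,\frac1b\bigr)$ is a solution of $(A,B,C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $d\leq1$, we have $b\geq\lfloor A+cC\rfloor$. Now use $A\geq0$ and $B,C\geq1$.

(ii) Both $A'$ and $C'$ exceed $1$, because $e<d\leq1$. Moreover, $b-C-d=(B-C)+(b-c)$, and this is non-negative by (i). Divide by $e<1$.

(iii) Expanding the left-hand side and using \eqref{eq:digits}, we get the identity
$$
(c+y)(b+z)-A-B(b+z)-C(c+y)=yz+(b-C)y+dz-e .
$$
The left-hand side vanishes exactly when $\bigl(\frac1{c+y},\frac1{b+z}\bigr)$ is a solution of $(A,B,C)$. The right-hand side vanishes if $e>0$ and $(y,z)$ is a solution of $(A',B',C')$, and also if $e=y=z=0$.
\end{proof}

Now let $x\in(0,1]$. The equation $y+z=x$ corresponds to the admissible triple
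$$
(A_1,B_1,C_1)=\left(0,\frac1x,\frac1x\right).
$$
Given $(A_n,B_n,C_n)$, define $c_n,d_n,b_n,e_n$ by \eqref{eq:digits}. If $e_n=0$, stop. Otherwise define $(A_{n+1},B_{n+1},C_{n+1})$ by \eqref{eq:next}. By Lemma \ref{lem:step}(ii), all these triples are admissible. In what follows, $n$ ranges over the steps which are actually performed.

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $0\in S(k)$, we may assume that $0<x\leq\frac1{k-1}$. Run the construction for $x$.

If it stops at step $n$, then $n$ applications of Lemma \ref{lem:step}(iii) give $x=[c_1,\ldots,c_n]+[b_1,\ldots,b_n]$. If it never stops, then for each $n$ we apply Lemma \ref{lem:step}(iii) $n$ times, starting from the solution $(0,1/C_{n+1})$ of $(A_{n+1},B_{n+1},C_{n+1})$. This gives
$$
x=[c_1,\ldots,c_n]+[b_1,\ldots,b_{n-1},b_n+1/C_{n+1}],
$$
and hence $x=[c_1,c_2,\ldots]+[b_1,b_2,\ldots]$ by \eqref{eq:limit}.

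It remains to bound the partial quotients. We have $c_1=\lfloor1/x\rfloor+1\geq k$. Since $\lfloor C_1\rfloor=c_1-1$, Lemma \ref{lem:step}(i) gives $b_1\geq c_1(c_1-1)$. By Lemma \ref{lem:step}(i) and (ii), the sequence $B_n-C_n$ is non-decreasing and $B_2-C_2\geq b_1-c_1$. So for $n\geq2$,
\begin{equation}\label{eq:bound}
c_n>B_n\geq1+(B_n-C_n)\geq1+b_1-c_1\geq(c_1-1)^2\geq k-1 .
\end{equation}
Thus $b_n\geq c_n\geq k$ for all $n$, and both summands belong to $S(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Take the decomposition just obtained, with $k=2$. For $n\geq2$ we have $A_n>1$, so Lemma \ref{lem:step}(i) gives $b_n\geq c_n+1$. By Lemma \ref{lem:step}(ii), the difference $B_n-C_n$ therefore gains at least $1$ at every step after the first. Hence $B_n-C_n\geq b_1-c_1+n-2$, and \eqref{eq:bound} improves to $c_n>(c_1-1)^2+n-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mixed}]
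In both parts it is enough to consider $x>0$. We then have $x\leq\frac1{m-1}$, so $c_j\geq m$ for all $j$ by the proof of Theorem \ref{thm:main}. Only the $b_j$ need attention.

(a) Theorem \ref{thm:growth} gives $b_j\geq(m-1)^2+2$ for $j\geq2$. Also $b_1\geq m(m-1)\geq(m-1)^2+2$, since $m\geq3$.

(b) The sum lies in the stated interval because $S(k)\subseteq[0,1/k]$. Conversely, let $0<x\leq(m+1)/m^2$. If $c_1>m$, then every $b_j$ exceeds $m^2$ by Theorem \ref{thm:growth}. If $c_1=m$, then $B_1=C_1\geq m^2/(m+1)$ implies that $e_1<d_1\leq m/(m+1)$ and $b_1=\lfloor mC_1/d_1\rfloor\geq m^2$. For $j\geq2$, Lemma \ref{lem:step} now yields
$$
b_j\geq c_j>1+(B_2-C_2)=1+\frac{b_1-m}{e_1}>1+(m^2-m)\,\frac{m+1}{m}=m^2 .\qedhere
$$
\end{proof}

\section{An example, final remarks and an open problem}\label{sec:remarks}

For $x=34/55$, one of the examples in \cite{Shulga}, the construction runs as follows:
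$$
\begin{array}{c|c|c|c|c|c}
n&(A_n,B_n,C_n)&c_n&d_n&b_n&e_n\\ \hline
1&(0,55,55)/34&2&13/34&8&6/34\\
2&(34,217,13)/6&37&5/6&103&0
\end{array}
$$
Hence $34/55=[2,37]+[8,103]$.

\begin{remark}
The partial quotients agree with Shulga's for every $x$. The triple $(A_n,B_n,C_n)$ has the solutions $(1/B_n,0)$ and $\bigl(1/c_n,\,d_n/(A_n+c_nC_n)\bigr)$. By Lemma \ref{lem:step}(iii), they give
$$
x-[b_1,\ldots,b_{n-1}]=[c_1,\ldots,c_{n-1},B_n],\qquad
x-[c_1,\ldots,c_n]=\left[b_1,\ldots,b_{n-1},\frac{A_n+c_nC_n}{d_n}\right],
$$
where an empty continued fraction is $0$. Since $B_n>1$ for $n\geq2$, it follows that
$$
c_n=a_n\bigl(x-[b_1,\ldots,b_{n-1}]\bigr)+1,\qquad b_n=a_n\bigl(x-[c_1,\ldots,c_n]\bigr).
$$
These are the defining formulas in \cite{Shulga}, and they explain the choice \eqref{eq:digits}.
\end{remark}

\begin{remark}
Gayfulin and Nesharim \cite{GN} showed that the algorithm stops after $O(q^2)$ steps when $x=p/q$. In fact $p$ steps suffice. Suppose that $A,B,C\in D^{-1}\mathbb Z$ for a positive integer $D$. Then $eD$ is an integer smaller than $D$, and if it is non-zero, then $A',B',C'\in(eD)^{-1}\mathbb Z$ by \eqref{eq:next}. For the first triple we can take $D=p$.
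\end{remark}

The largest element of $S(m)+S(n)$ is $1/m+1/n$, so the inclusion in Corollary \ref{cor:mixed}(a) cannot hold for $n>m(m-1)$. For $m=3$ the corollary reaches this limit and gives $S(3)+S(6)=[0,1/2]$. Our estimates do not reach it for larger $m$.

\begin{problem}
Is $S(m)+S(m^2-m)=\left[0,\frac1{m-1}\right]$ for every $m\geq4$?
\end{problem}

\end{document}
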